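\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}
\title[Three-quadrant walks from one cubic]
{Three-quadrant walks on the square lattice:\\ a solution from one cubic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou proved that the generating function of square lattice walks
avoiding the negative quadrant is a simple combination of quadrant series and
of algebraic series of degree $72$, and she parametrized the latter.

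We give a short proof of this theorem, degrees and parametrization included.
The problem reduces to a linear equation in one variable, which we solve by
comparing two expansions of the roots of a cubic polynomial. The degrees follow
from a Galois argument. All calculations can be done by hand.
\end{abstract}
\maketitle

\section{Introduction}

Walks with steps $\rightarrow,\uparrow,\leftarrow,\downarrow$ that stay in the
first quadrant are easily counted by the reflection principle. Those that stay
in the three-quadrant cone
$$
\cC=\{(i,j): i\ge0 \hbox{ or } j\ge0\}
$$
are much harder to count. Their generating function was found by
Bousquet-M\'elou~\cite{BM16}: after subtracting three suitably weighted copies
of the quadrant series, one is left with an algebraic series. Her result is
Theorem~\ref{thm:main} below.

The proof of~\cite{BM16} turns a linear functional equation into a cubic one
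with two extra unknown series. These are determined by the generalized quadratic
method~\cite{BMJ} and polynomial elimination, and further eliminations, done by
computer, give the parametrization and the degrees. A second proof of
algebraicity~\cite{BM23} uses Tutte's invariants to relate the problem to
Gessel's quadrant walks, and then relies on the solution of that model. There
are also analytic treatments. Raschel and Trotignon~\cite{RT} obtain contour
integrals, Budd~\cite{Budd} counts walks with prescribed endpoints through their
winding angle, and Elvey Price~\cite{EP} handles general small step sets with
elliptic functions. Xu~\cite{Xu} studies three-quadrant equations as matrix
boundary value problems.

The purpose of this paper is to prove the whole theorem without these tools. We
stop at a linear equation,
$$
r(x)+2r(1/x)=-3\sqrt{\Delta}\,s(x),
$$
in which $\Delta$ is explicit and the series $r$ and $s$ have prescribed poles
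at $x=0$. It has only one solution. Now if $\rho_1+\rho_2+\rho_3=0$, then
$\rho_1+2\rho_2=\rho_2-\rho_3$. When the $\rho_i$ are attached to the roots of a
cubic, this difference is a multiple of the square root of the discriminant. So
we take a cubic whose discriminant is $\Delta$, up to a square, and such that
the change $x\mapsto1/x$ inverts its roots. Expanding the roots in the length
variable gives the equation, and expanding them in $x$ gives the poles.

Several ingredients come from earlier work. The reduction to the linear equation
is a shortened form of the one in~\cite{BM16}. It starts from a reflection
identity of that paper, which was later explained combinatorially by
Bousquet-M\'elou and Wallner~\cite{BMW}. Our cubic is van Hoeij's
parametrization of Gessel's walks~\cite[Appendix]{BK}, which is also the one
used in~\cite{BM16}, written in a coordinate that displays its symmetry. The
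formula for its discriminant is a form of Jacobi's cubic transformation of
elliptic integrals. Building an algebraic solution and identifying it by
uniqueness is the strategy of Bostan and Kauers~\cite{BK}, who carry it out by
computer. Finally, algebraic functions on a three-sheeted covering were used by
Shanin and Korolkov~\cite{SK} for the related problem of diffraction by a right
angle on the square lattice. We assume no result from these papers.

Section~\ref{sec:main} contains the statement and the proof, and
Section~\ref{sec:final} a few questions. Expanded formulas are listed in the
appendix.

\medskip
\noindent{\bf Notation.}
We write $\bx=1/x$ and $\by=1/y$. Power series and Laurent series in $t$ over a
ring $A$ form the rings $A[[t]]$ and $A((t))$. The variable $t$ is omitted from
the arguments of our series. We set
$$
K=1-t(x+\bx+y+\by),\qquad \sigma=x+\bx,\qquad \Delta=(1-t\sigma)^2-4t^2,
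$$
and $\sqrt\Delta\in\qs[\sigma][[t]]$ is the square root with constant term $1$.

\section{The generating function}\label{sec:main}

Walks start at $(0,0)$, and an $n$-step walk ending at $(i,j)$ has weight
$x^iy^jt^n$. Let $Q(x,y)$ be the generating function of those that stay in the
first quadrant. Let $T$ and $U$ be the power series in $t$ with constant term
$1$ defined by
\beq\label{T}
T=1+256\,t^2\frac{T^3}{(T+3)^3}
\eeq
and
\beq\label{U}
16T^2(U^2-T)=x\,(U+UT-2T)(U^2-9T+8TU+T^2-TU^2),
\eeq
and let $Z=\sqrt T=1+O(t^2)$. At $t=0$ each of these two equations has $1$ as a
simple root, so $T$, $Z$ and $U$ are well defined, and even in $t$.

\begin{theorem}[{\cite[Thm.~1]{BM16}}]\label{thm:main}
There are series $M,P\in\qs[x,y][[t]]$ with the following properties.
\begin{enumerate}
\item Among walks confined to $\cC$, those that end in the first quadrant and
those that end at a negative abscissa are counted, respectively, by
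$$
\tfrac13\,Q(x,y)+P(x,y)\qquad\hbox{and}\qquad
-\tfrac13\,\bx^2Q(\bx,y)+\bx M(\bx,y).
$$
\item One has
\beq\label{PM}
P(x,y)=\bx\big(M(x,y)-M(0,y)\big)+\by\big(M(y,x)-M(0,x)\big)
\eeq
and
\beq\label{eqM}
K\big(2M(x,y)-M(0,y)\big)
=\tfrac23x-2t\by M(x,0)+t(x-\bx)M(0,y)+t\by M(y,0).
\eeq
\item The series $tM(xt,0)$ and $tM(0,xt)$ are even in $t$, and are explicit
rational functions of $Z$ and $U$ {\rm(}listed in the appendix{\rm)}.
\item The series $M(0,x)$ and $M(x,0)$ are algebraic over $\qs(t,x)$, of
degrees $12$ and $24$. The series $M(x,y)$ and $P(x,y)$ are algebraic over
$\qs(t,x,y)$, both of degree $72$.
\end{enumerate}
\end{theorem}

We shall obtain $M(x,0)$ and $M(0,x)$ in a compact form. Put
$$
\mu=\frac{T-1}{T+3},\qquad \lambda=\frac{T+3}{4tT},\qquad
\kappa=\frac{T+1}{2Z}\,\lambda .
$$
Then $\mu=t^2+O(t^4)$, while $\lambda$ and $\kappa$ are both $1/t+O(t)$.
By~\eqref{T} we have $\lambda^2=16T/((T-1)(T+3))$, and hence
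\beq\label{rel}
t\lambda(1+3\mu)=1,\qquad \mu\lambda^2=(1-\mu)(1+3\mu),\qquad
\kappa^2=\lambda^2+4\mu=\frac{(1+\mu)^2}{\mu}.
\eeq
Our cubic is
\begin{align*}
\Pi(w)&=w^2+\lambda w-\mu-xw(1+\lambda w-\mu w^2)\\
&=\mu xw^3+(1-\lambda x)w^2+(\lambda-x)w-\mu .
\end{align*}
Since $t\Pi(w)$ reduces to $w(1-xw)$ at $t=0$, it has a unique root
$v=v(x)$ in $t\qs[x][[t]]$. We have $v=t^3(1+O(t))$ and
$\Pi'(v)=t^{-1}(1+O(t))$, so both are invertible in $\qs[x]((t))$. Define
\begin{align*}
h(x)&=\tfrac13\big(\lambda\bx+3\mu^2-1+\lambda(2+3\mu)x-2x^2\big),\\
f(w)&=\frac{h(x)-xh(\bx)\,w}{\Pi'(w)},\\
\rho(w)&=\frac t\kappa\Big(h(x)\,(\lambda-\bx-3\mu w)
+h(\bx)\,(\lambda-x-3\mu/w)\Big).
\end{align*}

\begin{prop}\label{prop:sol}
The two boundary series are given by
$$
txM(0,x)=f(v)-\frac{2x+\bx}3,\qquad 3t^2M(x,0)=\rho(v)+\bx(1-t\sigma).
$$
\end{prop}

\noindent{\bf Remarks}\\
1. Walks ending at a negative ordinate are obtained by exchanging $x$ and $y$.
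Thus the proposition, with~\eqref{PM} and~\eqref{eqM}, counts all walks confined
to $\cC$.\\
2. The first formula gives $M(0,x)=t+2xt^2+O(t^3)$. This accounts for the walk
of length $1$ ending at $(-1,0)$ and the two walks of length $2$ ending at
$(-1,1)$.

\subsection{Folding the cone onto a quadrant}\label{sec:fold}

We first prove Parts (1) and (2). In this subsection only, we translate the
walks so that they start at $(1,1)$. The forbidden points are then those with
$i\le0$ and $j\le0$. Let $c(i,j)\in\qs[[t]]$ count the walks that avoid them and
end at $(i,j)$. Let $q(i,j)$ count those whose coordinates both remain positive.
Both arrays are symmetric in $i$ and $j$. For an array $\varphi$, write
$$
\cD\varphi(i,j)=\varphi(i,j)-t\big(\varphi(i+1,j)+\varphi(i-1,j)
+\varphi(i,j+1)+\varphi(i,j-1)\big),
$$
and let $\delta$ be the indicator of $(1,1)$. Removing the last step of a walk
shows that $\cD c=\delta$ at every allowed point, and that $\cD q=\delta$ for
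$i,j\ge1$. The latter recurrence determines $q$, given that $q$ vanishes on the
axes.

For $i,j\ge0$, the array $c(i,j)-c(-i,j)-c(i,-j)$ vanishes on the axes and
satisfies the same recurrence. Hence it equals $q(i,j)$. If we define
$m(i,j)=c(-i,j)+q(i,j)/3$ for $i,j\ge0$, then $m(i,0)=0$ and
\beq\label{cm}
c(-i,j)=m(i,j)-\tfrac13q(i,j),\qquad c(i,j)=m(i,j)+m(j,i)+\tfrac13q(i,j).
\eeq
This gives Part (1) and~\eqref{PM}, with
$$
yM(x,y)=\sum_{i\ge0,\,j\ge1}m(i,j)x^iy^j,\qquad
xyP(x,y)=\sum_{i,j\ge1}\big(m(i,j)+m(j,i)\big)x^iy^j .
$$

For $i,j\ge1$ we have $\cD m=\delta/3$. For $j\ge1$, the equation
$\cD c(0,j)=0$ reads, by~\eqref{cm},
$$
m(0,j)=t\big(m(0,j-1)+m(0,j+1)+2m(1,j)+m(j,1)\big).
$$
Let $n(i,j)$ be the coefficient of $x^iy^j$ in $y(2M(x,y)-M(0,y))$. Multiplying
this series by $K$ amounts to applying $\cD$ to $n$. For $j\ge1$, the two
recurrences give
$$
\cD n(i,j)=\tfrac23\delta(i,j)+
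\begin{cases}
\pm\, t\,m(0,j)&\hbox{if } i=\pm1,\\
t\,m(j,1)&\hbox{if } i=0,\\
0&\hbox{otherwise.}
\end{cases}
$$
The only other non-zero values are $\cD n(0,0)=-t\,m(0,1)$ and
$\cD n(i,0)=-2t\,m(i,1)$ for $i\ge1$. Set $R(x)=tM(x,0)$ and $S(x)=txM(0,x)$.
Summing over $i$ and $j$ yields
\beq\label{eqRS}
yK\big(2M(x,y)-M(0,y)\big)=\tfrac23xy-2R(x)+R(y)+(x-\bx)S(y),
\eeq
which is~\eqref{eqM}.

\subsection{A linear equation in one variable}

The series $Y=(1-t\sigma-\sqrt\Delta)/(2t)$ lies in $t\qs[\sigma][[t]]$, and
$K$ vanishes at the three pairs $(x,Y)$, $(\bx,Y)$ and $(Y,x)$. Each of them may
be substituted for $(x,y)$ in~\eqref{eqRS}, because $M$ has polynomial
coefficients. When we add the three resulting equations, $R(Y)$ and $S(Y)$
cancel, leaving
$$
R(x)+2R(\bx)=\tfrac23(2x+\bx)Y+(Y-1/Y)S(x).
$$
Now $Y-1/Y=-\sqrt\Delta/t$. Therefore the series
$$
r(x)=3tR(x)-\bx(1-t\sigma),\qquad s(x)=S(x)+\frac{2x+\bx}3
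$$
satisfy
\beq\label{lin}
r(x)+2r(\bx)=-3\sqrt\Delta\,s(x).
\eeq
By their definition, they also satisfy
\beq\label{poles}
r(x)\in t\bx^2-\bx+\qs[x]((t)),\qquad s(x)\in\bx/3+x\qs[x]((t)).
\eeq

\begin{lemma}\label{lem:unique}
Only one pair $(r,s)$ satisfies~\eqref{lin} and~\eqref{poles}.
\end{lemma}

\begin{proof}
Suppose that two solutions differ, and take the lowest power of $t$ in their
difference. Its coefficient is a non-zero pair
$(r_0,s_0)\in\qs[x]\times x\qs[x]$ such that $r_0(x)+2r_0(\bx)=-3s_0(x)$. The
right-hand side contains only positive powers of $x$. This forces $r_0=0$, and
then $s_0=0$, a contradiction.
\end{proof}

\subsection{The three roots of the cubic}

The next lemma holds for any ordering of the roots, in any field extension of
$\qs(t,Z,x)$ that contains them.

\begin{lemma}\label{lem:cubic}
Let $w_1,w_2,w_3$ be the roots of $\Pi$. Write $f_i=f(w_i)$,
$\rho_i=\rho(w_i)$, and
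$$
d=\frac{t\mu^2x}{\kappa}\,(w_1-w_2)(w_1-w_3)(w_2-w_3).
$$
Then $d^2=\Delta$ and $f_1+f_2+f_3=\rho_1+\rho_2+\rho_3=0$. Moreover,
\beq\label{two}
\rho_1+2\rho_2=-3d\,f_1\qquad\hbox{and}\qquad \rho_1=d\,(f_1+2f_2).
\eeq
\end{lemma}

\begin{proof}
The product of the two middle coefficients of $\Pi$ is $x\tau$, where
$\tau=\lambda\sigma-1-\lambda^2$. The usual formula for the discriminant of a
cubic gives
$$
\bx^2\Disc\Pi=\tau^2-18\mu^2\tau-27\mu^4
+4\mu\big(\sigma^2-\lambda(3+\lambda^2)\sigma+6\lambda^2-2\big).
$$
Substitute $\lambda^2=\mu^{-1}+2-3\mu$. The coefficients of $\sigma^2$,
$-2\lambda\sigma$ and $\sigma^0$ become
\begin{align*}
\mu^{-1}+2+\mu&=\kappa^2,\\
\mu^{-1}+5+7\mu+3\mu^2&=\kappa^2(1+3\mu),\\
\mu^{-2}+6\mu^{-1}+27+40\mu-9\mu^2-54\mu^3-27\mu^4
&=\kappa^2(\mu^{-1}+4+18\mu-27\mu^3).
\end{align*}
By~\eqref{rel}, $1/t=\lambda(1+3\mu)$ and $1/t^2=\mu^{-1}+8+18\mu-27\mu^3$.
Hence
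$$
\bx^2\Disc\Pi=\kappa^2\big(\sigma^2-2\sigma/t+1/t^2-4\big)=\kappa^2\Delta/t^2 .
$$
As $\Disc\Pi=(\mu x)^4\prod_{i<j}(w_i-w_j)^2$, this says that $d^2=\Delta$.

The $f_i$ are the residues of $(h(x)-xh(\bx)w)/\Pi(w)$, which is $O(w^{-2})$ at
infinity, so their sum is zero. The coefficients of $\Pi$ give
$$
\sum_i\mu w_i=\lambda-\bx,\qquad \sum_i\mu/w_i=\lambda-x,\qquad w_1w_2w_3=\bx .
$$
The first two relations show that $\sum_i\rho_i=0$. The third one, with
$\Pi'(w_1)=\mu x(w_1-w_2)(w_1-w_3)$, gives
$$
\rho_2-\rho_3=-\frac{3t\mu}{\kappa}(w_2-w_3)\big(h(x)-xh(\bx)w_1\big)=-3d\,f_1 .
$$
This is the first identity of~\eqref{two}. A cyclic shift of the roots preserves
$d$, so that $\rho_3-\rho_1=-3d\,f_2$. Thus
$-3d(f_1+2f_2)=\rho_2+\rho_3-2\rho_1=-3\rho_1$.
\end{proof}

\subsection{Two expansions: proof of Proposition~\ref{prop:sol}}

Let $\hat r(x)=\rho(v)$ and $\hat s(x)=f(v)$. By Lemma~\ref{lem:unique}, it
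suffices to check that this pair satisfies~\eqref{lin} and~\eqref{poles}. Both
series lie in the ring $\qs[x]((t))[\bx]$, which is contained in each of the
fields $\qs(x)((t))$ and $\qs((t))((x))$. We apply Lemma~\ref{lem:cubic} once in
each field.

\medskip
\noindent{\bf Expansion in $t$.}
The change $(x,w)\mapsto(\bx,1/w)$ preserves the equation $\Pi(w)=0$, and also
the function $\rho$. Hence the roots of $\Pi$ in $\qs(x)((t))$ are
$$
w_1=v(x)\sim t^3,\qquad w_2=1/v(\bx)\sim t^{-3},\qquad
w_3=\bx/(w_1w_2)\sim\bx,
$$
and $\rho_2=\hat r(\bx)$. These leading terms show that $d=1+O(t)$, so
$d=\sqrt\Delta$. The first identity of~\eqref{two} is now exactly~\eqref{lin}.

\medskip
\noindent{\bf Expansion in $x$.}
At $x=0$, the polynomial $\Pi$ becomes $w^2+\lambda w-\mu$. Its roots
$(-\lambda\pm\kappa)/2$ are simple, and $v(0)=(\kappa-\lambda)/2$ since the other
one has a pole at $t=0$. So $\Pi$ has two roots $w_1=v$ and $w_2$ in
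$\qs((t))[[x]]$, with $w_1-w_2=\kappa+O(x)$. The third root is
$w_3=\bx/(w_1w_2)=-\bx/\mu+O(1)$. Thus $d=t\bx+O(1)$, and $d^2=\Delta$ improves
this to
$$
d=t\bx-1+O(x).
$$
For $w=w_1$ or $w_2$ we have $w^2=\mu-\lambda w+O(x)$, and so
\begin{align*}
\Pi'(w)&=\lambda+2w+x\,(3\mu w^2-2\lambda w-1)\\
&=\lambda+2w+x\big(3\mu^2-1-\lambda(2+3\mu)w\big)+O(x^2)\\
&=3x\big(h(x)-xh(\bx)w\big)+O(x^2).
\end{align*}
The last equality is what dictates the four coefficients of $h$. Since
$\Pi'(w)=\pm\kappa+O(x)$ is invertible, both $f_1$ and $f_2$ are $\bx/3+O(x)$.
By the second identity of~\eqref{two},
$$
\hat s=f_1=\bx/3+O(x),\qquad \hat r=d\,(f_1+2f_2)=t\bx^2-\bx+O(1).
$$
This is~\eqref{poles}, and the proposition is proved. \qed

\subsection{The parametrization by $Z$ and $U$}\label{sec:param}

For an indeterminate $u$, put $w=\lambda(u+uT-2T)/(4T)$. The values of $\mu$,
$\lambda$ and $\lambda^2$ in terms of $T$ give
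\begin{align*}
tw&=\frac{T+3}{16T^2}\,(u+uT-2T),\\
w^2+\lambda w-\mu&=\frac{\lambda^2(T+1)^2}{16T^2}\,(u^2-T),\\
1+\lambda w-\mu w^2&=\frac{\lambda^2(T+1)^2}{16T^2(T+3)}\,
(u^2-9T+8Tu+T^2-Tu^2).
\end{align*}
So the equation $\Pi(w)=0$, with $x$ replaced by $xt$, is Equation~\eqref{U} for
$u$. The root $w=v(xt)$ corresponds to a series $u$ with constant term $1$.
Therefore
\beq\label{vU}
v(xt)=\lambda\,\frac{U+UT-2T}{4T}.
\eeq
By~\eqref{T}, \eqref{U} and~\eqref{vU}, the field $\qs(Z,U)$ contains $t^2$,
$x$, $\mu$, $\lambda/t$, $\kappa/t$ and $v(xt)/t$. After $x$ is replaced by
$xt$, it thus contains $h(x)$, $h(\bx)$, $\Pi'(v)/t$, $f(v)/t$ and $\rho(v)/t$.
Proposition~\ref{prop:sol} then expresses $tM(0,xt)$ and $tM(xt,0)$ as explicit
rational functions of $Z$ and $U$. In particular they are even in $t$. This
proves Part (3).

\subsection{The degrees}

Let $k=\qs(t)$. By~\eqref{T}, $t^2$ is a rational function of degree $4$ in $T$,
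and of degree $8$ in $Z$. As $T$ and $Z$ are even, adjoining $t$ to any of
$\qs(t^2)$, $\qs(T)$, $\qs(Z)$ is a quadratic extension. Hence $[k(T):k]=4$ and
$[k(Z):k]=8$.

The polynomial $\Pi$ is linear in $x$, and its two coefficients
$w^2+\lambda w-\mu$ and $-w(1+\lambda w-\mu w^2)$ are coprime. Indeed, the roots
of the first have orders $3$ and $-1$ in $t$, and the roots of the second are
their inverses and $0$. So $\Pi$ is irreducible over $F(x)$, for every field
$F\supseteq k(T)$ over which $x$ is transcendental. It follows that the fields
$$
L_1=k(T,x,v(x)),\qquad L_2=k(Z,x,v(x)),\qquad L=k(Z,x,y,v(x),v(y))
$$
have degrees $12$ and $24$ over $k(x)$, and $72$ over $k(x,y)$, respectively. By
Proposition~\ref{prop:sol}, $s\in L_1$ and $r\in L_2$. By~\eqref{eqM}
and~\eqref{PM}, $M$ and $P$ lie in $L$. To prove Part (4), we show that each of
these four series generates the corresponding field.

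\medskip
\noindent{\bf One variable.}
Let $\bar k$ be the algebraic closure of $k$. For $z$ algebraic over $k(x)$, let
$\av z\in\bar k(x)$ be the average of its conjugates over $\bar k(x)$. This map
is $\bar k(x)$-linear, and commutes with every automorphism $\gamma$ of
$\overline{k(x)}$ over $k(x)$. Lemma~\ref{lem:cubic} gives
$$
\av s=\av r=0,\qquad \av{r^2}=3\Delta\av{s^2},\qquad
\av{r^3}=\rho_1\rho_2\rho_3 .
$$
For the middle relation, sum the squares of $\rho_2-\rho_3=-3df_1$ and of its
cyclic shifts.

Suppose that $\gamma$ fixes $s$ or $r$. Then it fixes the rational function
$\av{s^2}\in k(T)(x)$, and hence its value at $x=1$. At this point the roots of
$\Pi$ are still distinct, and
$$
\Pi(w)=(w-1)\big(\mu w^2+(1+\mu-\lambda)w+\mu\big),\qquad
h(1)=(1+\mu)(\lambda+\mu-1).
$$
The values of $f$ at the three roots are thus $0$ and $\pm\sqrt\xi$, where
$$
\xi=\frac{h(1)^2}{(1+\mu-\lambda)^2-4\mu^2}
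=(1+\mu)^2\,\frac{\lambda+\mu-1}{\lambda-3\mu-1}.
$$
So $\gamma$ fixes $\xi$. By~\eqref{rel}, the minimal equation of $\mu$ over $k$
is $\mu=t^2(1-\mu)(1+3\mu)^3$. It has a Puiseux solution of order $-2/3$ in $t$.
The corresponding conjugates of $\lambda$ and $\xi$ have orders $-1/3$ and
$-4/3$. Hence the degree of $\xi$ over $k$ is at least $3$. As it divides $4$,
we have $k(\xi)=k(T)$, and $\gamma$ fixes $T$.

If $\gamma$ fixes $r$, it also fixes $\rho_1\rho_2\rho_3$. This is a non-zero
element of $\kappa\cdot k(T,x)$, so $\gamma$ fixes $\kappa$, and therefore $Z$.

We have shown that $T\in k(x,s)$ and $Z\in k(x,r)$. Moreover, $s$ and $r$ are
non-zero and have average zero, so they do not belong to $\bar k(x)$. Since $3$
is prime, we conclude that
\beq\label{gen}
k(x,s)=L_1,\qquad k(x,r)=L_2 .
\eeq

\medskip
\noindent{\bf Two variables.}
Up to additive terms in $k(x,y)$, Equations~\eqref{eqRS} and~\eqref{PM} give
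\begin{align*}
6tyK\,M&\equiv-2r(x)+r(y)+3\big(1-t(2\bx+y+\by)\big)s(y),\\
6txyK\,P&\equiv-r(x)-r(y)-3\big(1-t(2x+y+\by)\big)s(y)
-3\big(1-t(2y+x+\bx)\big)s(x).
\end{align*}
Let $\gamma$ be an automorphism of $\overline{k(x,y)}$ over $k(x,y)$ that fixes
$M$ or $P$, and write $\dot z=\gamma z-z$. Then the corresponding right-hand
side vanishes when $r$ and $s$ are replaced by $\dot r$ and $\dot s$. Note that
$\dot r(x)$ and $\dot s(x)$ are algebraic over $k(x)$ and have average zero, and
likewise in $y$.

The derivations $\partial_x$ and $\partial_y$ extend to $\overline{k(x,y)}$. In
both cases, applying $\partial_x\partial_y^2$ to our relation gives
$\partial_y^2\dot s(y)=0$. So $\dot s(y)$ lies in $\bar k[y]$ and equals its
average, which is zero. In the case of $P$ we also get $\dot s(x)=0$, by
symmetry. Applying $\partial_x$ to what remains shows that $\dot r(x)$ lies in
$\bar k$, so it is zero too. Thus $\gamma$ fixes $r(x)$ and $s(y)$.
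By~\eqref{gen}, it fixes $L$ pointwise. Hence $k(x,y,M)=k(x,y,P)=L$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Comments and questions}\label{sec:final}

The proof of Lemma~\ref{lem:cubic} does not use the value of $h$. Every Laurent
polynomial $h$ therefore gives an algebraic solution of~\eqref{lin}, and only
the poles at $x=0$ select the one we need. This suggests trying the same cubic
for other starting points, in particular for $(-1,0)$, which leads to Gessel's
walks~\cite{BM16}. One may also ask whether a cubic with the same symmetry
shortens the solution of the diagonal model~\cite{BM16} or of the king
model~\cite{BMW}. Finally, our proof is not bijective, and it would be
interesting to find a combinatorial meaning for the series $v$.

\appendix
\section{Expanded expressions}

The formulas below are those of Proposition~\ref{prop:sol}, after the
substitutions of Section~\ref{sec:param} have been carried out. They are not
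used in the proof. First,
$$
tM(0,xt)=\frac{(U+UT-2T)^2\,N}{T(T+3)^3\,D},
$$
where
\begin{align*}
N={}&(T-1)^2(T+1)U^4-16T(T^2-1)U^3-2T(T^3-45T^2-41T+21)U^2\\
&+32T^2(T^2-3T-6)U+T^2(T^3-73T^2-177T-135),\\
D={}&(1-T^2)U^4+2T(T^2+12T+3)U^2-16T^2(T+3)U-T^2(T^2-24T-9).
\end{align*}
Second, with $E=U^2-9T+8TU+T^2-TU^2$,
\begin{align*}
3(T+3)^3\,tM(xt,0)={}&-\frac{(T-1)(T+1)^2}{T}\,U^2+4(T+1)(T+3)U\\
&-(T^3-3T^2+55T+43)+\frac{16Z(T+3)\,J}{E^2}\\
&+\frac{16Z(Z+1)^2}{Z-1}
\left(\frac{T^2+6T+1}{U+Z}-\frac{2Z(Z+1)^3}{(U+Z)^2}\right),
\end{align*}
where
\begin{align*}
J={}&(T-1)(5T^2+6T-3)U^3+T(T^3-47T^2-45T+27)U^2\\
&-T(9T^3-115T^2-141T-9)U-T^2(T^3-7T^2+99T+99).
\end{align*}

The first formula is the one in~\cite[Appendix~A.1]{BM16}. The second one,
written over a common denominator, becomes
$$
tM(xt,0)=\frac{N_1(Z,U)}{3T(Z-1)(T+3)^3(U+Z)^2E^2},
$$
with the polynomial $N_1$ given there. In the arXiv text that we consulted, the
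factor $E$ of this denominator is printed without its square. This is a
misprint, and it affects no other part of the theorem.

\end{document}
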